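\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\title{Lightest Neutrino Mass from Four-Loop Babu Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-loop Babu diagram leaves one neutrino massless. We show that the
surface term once proposed for this diagram is an artifact of the regulator,
and that the zero eigenvalue also survives at three loops. It is lifted at
four loops. We calculate this mass, including its non-logarithmic part, for
heavy charged singlets with any mass ratio. The new couplings drop out: the
result is fixed by the two-loop mass matrix and by particle masses. It
reproduces the known renormalization-group logarithm, but for TeV singlets it
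also contains terms several times larger than that logarithm.
\end{abstract}

\maketitle

Oscillation experiments measure two neutrino mass splittings and allow the
lightest mass $m_0$ to vanish. Several models predict $m_0=0$ at leading order.
No symmetry protects this zero, so the first nonvanishing correction to it is
a prediction of each such model.

For a seesaw with two right-handed neutrinos, Davidson, Isidori and Strumia
\cite{dis} obtained $m_0\sim10^{-13}$ eV from the two-loop running of the
Weinberg operator; see also \cite{rge}. The underlying exchange of two charged
bosons had been studied earlier \cite{twoW} and was revisited in
\cite{aparici}. Running determines the coefficient of the logarithm of the
heavy scale. This is not enough in a radiative model, where the new particles
may be near a TeV and the logarithm is small.

In the model of Zee and Babu \cite{zee,babu}, two charged singlets generate a
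mass matrix of rank two at two loops. The two-loop integral is known
\cite{bm,mm}. Babu and Macesanu \cite{bm} remarked that the zero eigenvalue
does not persist once three-loop and higher corrections are included, and
Nebot {\it et al.} \cite{nebot} also expected higher loops to lift it. To our
knowledge, neither the loop order nor the mass has been calculated. Dong and
Long \cite{dl} argued that the two-loop result is itself incomplete. They
added a surface term independent of the charged lepton masses, and again found
one massless neutrino.

In this Letter we first show that their term must be subtracted. We then prove
that $m_0$ arises no earlier than at four loops, and evaluate the diagrams of
that order. The result is given in Eqs.~(\ref{main})--(\ref{Phi}). The
divergent integral considered in \cite{dl} reappears in it as the source of a
physical logarithm.

The singlets $h^+$ and $k^{++}$ interact through
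\be
{\cal L}=f_{ab}\,\overline{\psi^{c}_{aL}}\,i\tau_2\,\psi_{bL}\,h^+
+h_{ab}\,\overline{\ell^{c}_{aR}}\,\ell_{bR}\,k^{++}
-\mu\,h^-h^-k^{++}+{\rm h.c.},
\label{lag}
\ee
with $f$ antisymmetric and $h$ symmetric, both complex. All gauge and quartic
couplings are allowed. The charged lepton masses are $m_a=y_av$, with
$v=174$ GeV. We use Euclidean momenta and write
\[
\int_k=\int\frac{d^4k}{\pi^2},\qquad Q=k-q,\qquad
r=\frac{m_k^2}{m_h^2},\qquad \epsilon_a=\frac{y_a^2}{16\pi^2}.
\]
Let $M^{(L)}$ be the $L$-loop one-particle-irreducible Majorana self-energy at
zero momentum. The Babu diagram gives
$M^{(2)}_{ab}\propto\mu\sum_{c,d}f_{ac}m_ch^*_{cd}m_df_{bd}\,I[1]$, where
\be
I[F]=\int_k\int_q\frac{F(k,q)}{k^2q^2(k^2+m_h^2)(q^2+m_h^2)(Q^2+m_k^2)},
\qquad \av{F}\equiv\frac{I[F]}{I[1]} .
\label{avg}
\ee
All higher orders will be normalized to this diagram, so its prefactor is not
needed. We assume that $M^{(2)}$ has rank two, as the data require. Its null
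vector is the unit vector $n\propto(f_{\mu\tau},-f_{e\tau},f_{e\mu})^T$, which
obeys $fn=0$.

The term proposed in \cite{dl} is proportional to $\mu fhf/(4\pi)^4$. To see
that it cannot be physical, give $\psi_L,\ell_R,h^+,k^{++}$ the charges
$1,2,-2,-4$, and leave the Higgs doublet neutral. This $U(1)$ is respected by
(\ref{lag}) and by the vacuum. In perturbation theory only the $y_a$ break it,
each by one unit. Since $\nu_L\nu_L$ has charge two, every term of $M$, at any
order, contains at least two charged lepton Yukawa couplings.

The regulator used in \cite{dl} breaks this symmetry, and hypercharge as well,
through the kinetic term $\bar\ell_L\,i\s{\partial}_\perp\ell_R+{\rm h.c.}$
along the extra dimensions. One may multiply this term by a phase $e^{i\phi}$
without changing the four-dimensional theory. For $m_a=0$ the phase can be
moved into $h_{ab}$ by rephasing $\ell_R$, and the surface term then acquires
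twice that phase. For $\phi=\pi/2$ it changes sign. It is thus a local
violation of a Ward identity, which in this scheme has to be cancelled by a
finite counterterm \cite{bmhv}. Hypercharge violation of this origin is
discussed in general in \cite{ebert}. The integrals that determine $m_0$
converge in four dimensions, so no prescription for $\gamma_5$ enters below.

We next find the order at which $m_0$ can appear. We use the Feynman gauge, in
which the Goldstone boson $G^+$ has mass $M_W$, and expand in bare couplings.
Follow the open fermion line inward from an external $\nu_a$. Vertices with a
$Z$ do not depend on $a$. The first other vertex is either $f_{ac}$ or the
emission $\nu_a\to\ell_a^-X^+$, with $X=W$ or $G$. In the first case the
diagram vanishes on contraction with $n_a$. Hence each leg contracted with $n$
must emit an $X^+$.

Purely bosonic vertices conserve the total charge carried by $W$ and $G$ (and
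their ghosts). Each emission therefore requires an absorption at another
fermion vertex. In addition, violating lepton number by two units requires a
$\mu$ vertex, and ending its three scalar lines requires two $f$ vertices and
one $h^*$ vertex. A self-energy with $V_3$ cubic and $V_4$ quartic vertices has
$L=V_3/2+V_4$ loops. So $n^TM$ needs $V_3\ge6$ and $n^TMn$ needs $V_3\ge8$:
\be
n^TM^{(2)}=0,\qquad n^TM^{(3)}n=0 .
\label{zero}
\ee
Moreover, $n^TM^{(3)}$ and $n^TM^{(4)}n$ contain only the vertices just
listed. Photons, $Z$ bosons, neutral scalars, quarks and quartic couplings do
not enter them.

Complete $n$ to an orthonormal basis and expand $\det M$ using (\ref{zero}).
Dividing by the determinant of the remaining $2\times2$ block gives, at the
first nonvanishing order,
\be
m_0=\left|\,n^TM^{(4)}n-n^TM^{(3)}\,[M^{(2)}]^{+}\,M^{(3)}n\,\right| ,
\label{schur}
\ee
where $+$ denotes the pseudoinverse. Both terms are of four-loop order.
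Corrections to the kinetic matrix only multiply $\det M$ by
$1+O(\mbox{one loop})$, and the difference between bare and renormalized
parameters in (\ref{schur}) is likewise of higher order. Thus {\it the
lightest neutrino is massless through three loops}, for all values of the
masses.

To evaluate (\ref{schur}) we take $m_\tau\ll M_W\ll m_h,m_k$. We drop relative
corrections of order $m_\tau^2/M_W^2$ and $M_W^2/m_{h,k}^2$, up to logarithms.
An $f$ vertex absorbs two leptons and an $h^*$ vertex creates two. The open
line therefore contains either a single $f$ or the sequence $f,h^*,f$. In the
first case the other $f$ and the $h^*$ lie on a closed loop. At our accuracy
this loop is proportional to $\sum_{c,d} f_{cd}m_ch^*_{cd}m_d$, which vanishes
by symmetry.

In the second case, cut the line at $h^*$ into two halves. By charge
conservation a half that emits an $X^+$ also absorbs exactly one, either
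before or after its $f$ vertex:
\be
{\rm (i)}\quad \nu_a\xrightarrow{\rm emit}\ell_a^-\xrightarrow{\rm absorb}\nu_a
\xrightarrow{\ f\ }\ell_c^+,\qquad\quad
{\rm (ii)}\quad \nu_a\xrightarrow{\rm emit}\ell_a^-\xrightarrow{\ f\ }\bar\nu_c
\xrightarrow{\rm absorb}\ell_c^+ .
\label{orders}
\ee
Either each half absorbs its own boson, or the two halves exchange their
bosons. We call these diagrams uncrossed and crossed.

The lepton propagator is $(-i\s p+m)/(p^2+m^2)$. For $X=(W_\mu,G)$ the
vertices are
\[
\Gamma^{\rm em}_X=(iM_W\gamma_\mu P_L,\,-mP_L)/v,\qquad
\Gamma^{\rm abs}_X=(iM_W\gamma_\mu P_L,\,-mP_R)/v .
\]
The $f$ vertex has opposite signs in (i) and (ii). Let $\ell_a^-$ carry
momentum $p$, let the absorbed boson bring in $p'$ and the singlet bring in
$k$, and put $P=p+p'$. Take first both bosons to be Goldstones. The factor
$1/k^2$ in (\ref{avg}) is then replaced by $y_a^2H$, where the sum of (i) and
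(ii) is
\begin{align}
H(p,p',k)&=-\frac{\s P\s p}{P^2p^2(P+k)^2}
+\frac{(\s P+\s k)(\s p+\s k)}{p^2(P+k)^2(p+k)^2}\nonumber\\
&=\frac{1}{p^2(P+k)^2}\left[\frac{\s P\s p'}{P^2}
+\frac{\s p'(\s p+\s k)}{(p+k)^2}\right].
\label{half}
\end{align}

Because $n^Tf=0$, we may subtract from any half its value at $m_a=0$, which
makes it proportional to $m_a^2$. By dimensional analysis, a $W$ line of large
momentum $p$ is then smaller than a $G$ line by $M_W^2/p^2$. So $W$ bosons
matter only when they are soft compared with $m_{h,k}$. The subtracted emission
of a soft $W$ behaves as $\s p/p^4$. If that $W$ is absorbed on a hard line,
its loop gives $M_W^2\int_p\s p/[p^4(p^2+M_W^2)]$ divided by a heavy mass, and
is power suppressed. A $W$ must therefore be absorbed in order (i), with $P$
soft.

In an uncrossed half, $p'=-p$. Order (i) is then a reducible correction to the
external leg. Order (ii) multiplies $1/k^2$ by
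\be
\epsilon_a\int_p\frac{k\cdot(k+p)}{p^2(p^2+M_W^2)(k+p)^2}
=\epsilon_a\ln\frac{k^2}{M_W^2}.
\ee
Here we used that the angular mean of $k\cdot(k+p)/(k+p)^2$ is $1-p^2/2k^2$
for $p^2<k^2$ and $k^2/2p^2$ otherwise. It follows that
\[
(n^TM^{(3)})_b=\av{\ln(k^2/M_W^2)}\sum_an_a\epsilon_aM^{(2)}_{ab}.
\]
The uncrossed four-loop diagram has one such logarithm on each side. Since
$M^{(2)}[M^{(2)}]^+M^{(2)}=M^{(2)}$, the dependence on $M_W$ cancels between
this diagram and the second term of (\ref{schur}). We are left with
$m_0=|\sum_{a,b} n_an_bM^{(2)}_{ab}\epsilon_a\epsilon_bK_{ab}|$, where
\be
K_{ab}=\av{\ln k^2\ln q^2}-\av{\ln k^2}^2+\av{k^2q^2\,T}+K^W_{ab}.
\label{K}
\ee
Here $K^W$ collects the crossed diagrams with at least one $W$. The crossed
Goldstone diagrams give
\be
T(k,q)=\int_p\int_{p'}
\frac{\frac14{\rm tr}\,[\widetilde H(p,p',k)\,H(p',p,q)]}
{(p^2+M_W^2)(p'^2+M_W^2)} .
\label{T}
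\ee
The tilde reverses the order of the $\gamma$ matrices. The second half has
incoming momenta $(-p',-p,-q)$, and we used that $H$ is even. Traces with
$\gamma_5$ integrate to zero.

Multiplying out the brackets in (\ref{half}) gives $T=T_1+T_2+T_3+T_4$, with
\begin{align}
T_1&=\int_P\frac{1}{P^2(P+k)^2(P+q)^2}
\int_p\frac{p\cdot p'}{p^2p'^2(p^2+M_W^2)(p'^2+M_W^2)},\label{T1}\\
T_2&=\int_P\frac{1}{P^2(P+k)^2(P+q)^2}
\int_{p'}\frac{(p^2p'+p'^2p)\cdot(p'+q)}{p^4p'^4(p'+q)^2},\label{T2}\\
T_4&=\int_p\int_{p'}
\frac{\frac14{\rm tr}\,[(\s p+\s k)\s p'\s p(\s p'+\s q)]}
{p^4p'^4(p+k)^2(p'+q)^2(P+k)^2(P+q)^2},\label{T4}
\end{align}
and $T_3(k,q)=T_2(q,k)$. The last three terms are infrared finite, so we have
set $M_W=0$ in them.

The first term and $K^W$ both reduce to
\be
R(x,y)=-\int_{p^2<\Lambda^2}\int_{p'}
\frac{p\cdot p'}{P^2\,p^2p'^2(p^2+x)(p'^2+y)},\qquad x,y\ll\Lambda^2 .
\label{Rdef}
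\ee
This is the integral of \cite{dl} with different masses. Put
$p'^2=e^\xi p^2$. The angular mean of $-p\cdot p'/P^2$ is $e^{-|\xi|}/2$, and
the integral over $p^2$ is elementary:
\be
R(x,y)=\ln\frac{\Lambda^2}{x}-J\Big(\ln\frac xy\Big),\qquad
J(\lambda)=\frac12\int_{-\infty}^\infty d\xi\,e^{-|\xi|}\,
\frac{\xi+\lambda}{e^{\xi+\lambda}-1}.
\label{R}
\ee
One has $J(-\lambda)=J(\lambda)+\lambda$, so $R$ is symmetric. Also
$J(+\infty)=0$ and
\[
J(0)=\frac12\int_0^\infty d\xi\,\xi e^{-\xi}\coth\frac\xi2
=\frac{\pi^2}{6}-\frac12 .
\]

Split (\ref{T1}) at $|P|=\Lambda$, with $M_W\ll\Lambda\ll|k|,|q|$. For
$|P|>\Lambda$ we may drop $M_W$. By Gauss's law, the mean of
$-p\cdot p'/p'^4$ over the direction of $p$ at fixed $P$ is
$\theta(p^2-P^2)/p^2$. The inner integral is therefore $-1/P^2$. Write
$\bar k=k/k^2$ for the inverse of a vector. The substitution $P=-\bar u$ shows
that this region contributes to $k^2q^2T_1$ the amount
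\[
-\int_{|u|<1/\Lambda}\frac{1}{(u-\bar k)^2(u-\bar q)^2}
=-\ln\frac{k^2q^2}{\Lambda^2Q^2}-1 .
\]
The region $|P|<\Lambda$ gives $-R(M_W^2,M_W^2)$, except that the cutoff is on
$P$ instead of $p$. By the same angular mean, this change adds
$\int_0^{\Lambda^2}dP^2\int_{\Lambda^2}^\infty dp^2/p^4=1$ to $R$. Hence
\be
k^2q^2\,T_1=-\ln\frac{k^2q^2}{M_W^2Q^2}+J(0)-2 .
\label{T1res}
\ee

In $K^W$ both $p$ and $p'$ are soft, and the $k,q$ loops factor out as
$M^{(2)}_{ab}$. What remains of a half is
\[
\left[\frac{-i\s P}{P^2}\,\Gamma^{\rm abs}_{X'}-\frac{\delta_{X'G}}{v}P_L\right]
\frac{-i\s p+m_a}{p^2+m_a^2}\,\Gamma^{\rm em}_X ,
\]
where the second term is order (ii). After subtraction of its value at $m_a=0$
this factorizes as
\be
-y_a^2\,\frac{\s P\,A_{X'}(p')\,B_X(p)}{P^2(p^2+m_a^2)}\,P_L,\qquad
A(p')=(M_W\gamma_\nu,\,-\s p'),\qquad
B(p)=\Big(M_W\frac{\s p\gamma_\mu}{p^2},\,1\Big).
\ee
We join two halves and use $\gamma_\mu\s a\s b\gamma_\mu=4a\cdot b$:
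\be
-\sum_{X,X'}\frac14{\rm tr}\,
[\widetilde B_X(p)A_{X'}(p')A_X(-p)B_{X'}(-p')]
=p\cdot p'\left[1+\frac{4M_W^2}{p^2}+\frac{4M_W^2}{p'^2}
+\frac{4M_W^4}{p^2p'^2}\right].
\label{soft}
\ee
The $1$ is the Goldstone term, already contained in $T_1$. Including the boson
propagators, the other three terms give the convergent integral
\begin{align}
K^W_{ab}&=4\int_p\int_{p'}\frac{p\cdot p'}{P^2(p^2+m_a^2)(p'^2+m_b^2)}
\left[\frac{1}{p^2p'^2}-\frac{1}{(p^2+M_W^2)(p'^2+M_W^2)}\right]\nonumber\\
&=-4\left[R(m_a^2,m_b^2)-R(M_W^2,M_W^2)\right]
=-4\ln\frac{M_W^2}{m_a^2}+4J\Big(\ln\frac{m_a^2}{m_b^2}\Big)-4J(0).
\label{KW}
\end{align}

The remaining terms $T_{2,3,4}$ probe the inside of the Babu diagram and
cannot be obtained from the Weinberg operator. We shall express them through
the one-loop triangles
\be
C(k,q)=\int_w\frac{1}{w^2(w-k)^2(w-q)^2},\qquad
V(k,q)=\int_w\frac{w}{w^2(w-k)^2(w-q)^2}.
\ee
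Let $\theta$ be the angle between $k$ and $q$, and $z=e^{i\theta}|q|/|k|$. The
scalar triangle is the standard function \cite{ud}
\be
C=\frac{2\left[{\rm Im\,Li}_2(z)+\ln|z|\,\arg(1-z)\right]}{k^2\,{\rm Im}\,z}.
\label{C}
\ee
The vector $V$ lies in the plane of $k$ and $q$. Cancelling numerators against
denominators fixes it through
\be
2k\cdot V=k^2C+\ln\frac{q^2}{Q^2},\qquad
2q\cdot V=q^2C+\ln\frac{k^2}{Q^2}.
\label{V}
\ee

Our main tool is the identity
\be
\int_w\frac{(\s w-\s x)(\s w-\s y)}{(w-x)^4\,w^2\,(w-y)^2}
=\frac{\s x\,\s V(x,y)}{x^2}.
\label{id}
\ee
To prove it, put $\alpha=-x$, $\beta=y-x$ and $w=x+\bar u$. Since
$\s{\bar u}\,(\s{\bar u}-\s\beta)^{-1}=(\s{\bar\beta}-\s u)^{-1}\s{\bar\beta}$,
the left side becomes $-\s V'\s{\bar\beta}/\alpha^2$, where
\[
V'=\int_u\frac{u-\bar\beta}{u^2(u-\bar\alpha)^2(u-\bar\beta)^2},
\qquad\mbox{while}\qquad
V(x,y)=\int_u\frac{u-\alpha}{u^2(u-\alpha)^2(u-\beta)^2}.
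\]
The triangles $(0,\alpha,\beta)$ and $(0,\bar\beta,\bar\alpha)$ are similar.
In their plane the similarity is
$\s\zeta\mapsto\s{\bar\alpha}\s\zeta\s{\bar\beta}$, with scale factor
$1/(|\alpha||\beta|)$. The vector integral is homogeneous of degree $-1$, so
$\s V'=\s\alpha\s V\s\beta$. This proves (\ref{id}).

Take the trace of (\ref{id}) and use (\ref{V}). For any three points, with
$x_{ij}=x_i-x_j$ and $C$ their scalar triangle, we get two equivalent
relations:
\begin{align}
\int_w\frac{(w-x_1)\cdot(w-x_3)}{(w-x_1)^4(w-x_2)^2(w-x_3)^2}
&=\frac12\left[C+\frac{1}{x_{12}^2}\ln\frac{x_{23}^2}{x_{13}^2}\right],
\label{id2}\\
x_{13}\cdot\frac{\partial C}{\partial x_1}
&=-C+\frac{1}{x_{12}^2}\ln\frac{x_{23}^2}{x_{13}^2}.
\label{id3}
\end{align}

The inner integral of (\ref{T2}) is (\ref{id2}) at
$(x_1,x_2,x_3)=(0,P,-q)$ minus the same expression at $(P,0,-q)$. The
triangles cancel and leave $P^{-2}\ln[(P+q)^2/q^2]$. Now put $P=-\bar u$,
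shift the origin to $\bar q$, and rescale $\bar k-\bar q$ to a unit vector
$e$. Then
\be
k^2q^2\,T_2=b(x)\equiv\int_u\frac{\ln[u^2/(u-x)^2]}{u^2(u-e)^2},\qquad
X\equiv x^2=\frac{k^2}{Q^2},\qquad Y\equiv(x-e)^2=\frac{q^2}{Q^2}.
\ee
Let $C_x$ be the triangle of $(0,e,x)$ and $t=x\cdot(x-e)$. Differentiation
with respect to $x$ gives $\partial^2b=-4C_x$ and $\partial^2C_x=-4/(XY)$.
With (\ref{id3}) we also find
\begin{align*}
\partial^2(tC_x)&=4C_x-\frac{2\ln X}{Y}-\frac{2\ln Y}{X}-\frac{4t}{XY},\\
\tfrac12\,\partial^2(\ln X\ln Y)&=\frac{2\ln X}{Y}+\frac{2\ln Y}{X}
+\frac{4t}{XY}.
\end{align*}
So $b+tC_x+\frac12\ln X\ln Y$ is harmonic away from $x=0$ and $x=e$. It is
continuous at these points and grows at most like $\ln^2|x|$, so it is a
constant. It vanishes at $x=0$. The triangle $(x,0,e)$ is similar to
$(0,k,q)$, whence $tC_x=k\cdot q\,C(k,q)$. The result is symmetric in $k$ and
$q$, and therefore
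\be
k^2q^2\,(T_2+T_3)=-2\,k\cdot q\;C-\ln\frac{k^2}{Q^2}\,\ln\frac{q^2}{Q^2}.
\label{T23res}
\ee

The fourth term is nonplanar, but it factorizes in position space. Define
\[
\widehat F(x,y)=(2\pi)^{-4}\int d^4k\,d^4q\;e^{i(k\cdot x-q\cdot y)}F(k,q).
\]
In (\ref{T4}) put $l=p+k$ and $l'=p'+q$. The phase becomes
$(l\cdot x+p'\cdot y)-(l'\cdot y+p\cdot x)$, and the integrand is a function
of $(l,p')$ times a function of $(l',p)$. With the measure $d^4l/(2\pi)^4$,
the Fourier transforms of $1/l^2$, $\s l/l^2$ and $\s l/l^4$ are
$1/(4\pi^2x^2)$, $i\s x/(2\pi^2x^4)$ and $i\s x/(8\pi^2x^2)$. Their
convolution is the left side of (\ref{id}), so
\be
\int\frac{d^4l\,d^4p'}{(2\pi)^8}\,
\frac{e^{i(l\cdot x+p'\cdot y)}\;\s l\s p'}{l^2\,p'^4\,(l+p')^2}
=-\frac{\s x\s V(x,y)}{64\pi^4x^2}.
\ee
The other factor is $-\s V\s y/(64\pi^4y^2)$, with the same $V$. Restoring the
normalizations, $\widehat T_4=x\cdot y\,V^2/(x^2y^2)$.

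The way back to momentum space needs no integration. Any locally integrable,
$O(4)$-invariant $F(k,q)$ that is homogeneous of degree $-4$ satisfies
\be
\widehat F(x,y)=F(y,x).
\label{dual}
\ee
A property of this kind is known for ladder integrals \cite{kk}. For a general
proof, take
$g=\exp[-\frac12(c_1k^2+2c_2\,k\cdot q+c_3q^2)]$ with $c_1>0$ and
$D=c_1c_3-c_2^2>0$. Its transform is
$\widehat g(x,y)=D^{-2}g(y/\sqrt D,x/\sqrt D)$. Rescaling both vectors by
$\sqrt D$ gives a factor $D^4$ from the measure and $D^{-2}$ from $F$. By
Parseval's formula the two sides of (\ref{dual}) thus have equal integrals
against every such Gaussian. Derivatives with respect to the $c_i$ generate
all invariant Hermite functions, which are complete among invariant functions.
This proves (\ref{dual}). We apply it to $F=k\cdot q\,V^2/(k^2q^2)$ and find
$\widehat F=\widehat T_4$, that is,
\be
k^2q^2\,T_4=k\cdot q\;V(k,q)^2 .
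\label{T4res}
\ee

Inserting (\ref{T1res}), (\ref{KW}), (\ref{T23res}) and (\ref{T4res}) in
(\ref{K}), we arrive at the mass of the lightest neutrino:
\be
m_0=\frac{1}{(4\pi v)^4}
\Big|\sum_{a,b}n_an_b\,m_a^2m_b^2\,M^{(2)}_{ab}\,K_{ab}\Big| ,
\label{main}
\ee
\be
K_{ab}=-\ln\frac{m_h^2}{M_W^2}-4\ln\frac{M_W^2}{m_a^2}
+4J\Big(\ln\frac{m_a^2}{m_b^2}\Big)-\frac{\pi^2+1}{2}+\Phi(r),
\label{Kres}
\ee
\be
\begin{split}
\Phi(r)&=\av{\ln k^2\ln q^2}-\av{\ln k^2}^2
-\av{\ln\frac{k^2q^2}{m_h^2Q^2}}+\av{\omega},\\
\omega&=k\cdot q\,(V^2-2C)-\ln\frac{k^2}{Q^2}\,\ln\frac{q^2}{Q^2}.
\end{split}
\label{Phi}
\ee
The averages are taken with the two-loop weight (\ref{avg}), and $J$, $C$ and
$V$ are given in (\ref{R}), (\ref{C}) and (\ref{V}).

We add four comments on this result.
\begin{enumerate}

\item It agrees with earlier work where the two overlap. The term
$-\ln m_h^2$ is the solution of the rank-raising part
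$dM_{ab}/d\ln\mu_R=2\epsilon_a\epsilon_bM_{ab}$ of the renormalization-group
equation of \cite{dis}, in both sign and size. The bracket in (\ref{soft}),
multiplied by the boson propagators, equals
$4/(p^2p'^2)-3/[(p^2+M_W^2)(p'^2+M_W^2)]$. The relative coefficient $-3/4$ is
that of Eq.~(3.4) of \cite{aparici}. Indeed $K^W$ belongs to the known two-$W$
graph \cite{twoW}. The new ingredients are the selection rule (\ref{zero}),
the hard four-loop function $\Phi$, and their combination with that graph into
a finite prediction.

\item The hard part has an independent check. At $P=-k$ the bracket in
(\ref{half}) equals $-\s P\s p/P^2$. At $P=-k=-q$ the product of the two
brackets is then $p\cdot p'/P^2$, the same as in $T_1$ alone. So $T_1$ must
contain the whole logarithmic singularity at $Q\to0$, and $\omega$ must stay
finite. Put $k^2=q^2=1$ and $\lambda=\ln Q^2\to-\infty$. Then
$C\to2-\lambda$ and $V\to(1-\lambda)k$, so that
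\[
\omega\to(1-\lambda)^2-2(2-\lambda)-\lambda^2=-3 .
\]
Both powers of $\lambda$ cancel between (\ref{T23res}) and (\ref{T4res}),
which were derived by different methods.

\item The function $\Phi$ is a convergent double integral of known functions.
Set $m_h=1$, $k^2=s$, $q^2=us$ and $\Delta=1+u-2\sqrt u\cos\theta$. For $F$
symmetrized in $k$ and $q$,
\be
I[F]=\frac4\pi\int_0^1du\int_0^\pi d\theta\,\sin^2\theta
\int_0^\infty\frac{s\,ds\;F}{(s+1)(us+1)(\Delta s+r)} .
\label{red}
\ee
In (\ref{Phi}), $F$ is at most quadratic in $\ln s$, so the $s$ integral is
elementary. The function $\omega$ depends only on $u$ and $\theta$. It is
$O(\sqrt u\ln u)$ at small $u$ and, by the previous comment, bounded. At $u=1$
it equals $-3$, $-\ln^22$ and $4\ln2\,(1-\ln2)$ for $\theta=0$, $\pi/2$ and
$\pi$.

\item The formula simplifies at both ends of the range of $r$:
\begin{align}
\Phi(r)&=-\frac13\ln r+\frac{\pi^2-3}{12}+O\Big(\frac1{\ln r}\Big),
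\qquad r\to\infty,\label{large}\\
\Phi(0)&=\frac{4\pi^2}{15}+\frac{12\zeta(3)}{\pi^2}-1+\av\omega
\simeq3.09+\av\omega .\label{small}
\end{align}

To derive (\ref{large}), let $m_h=1$, $\sigma=\ln k^2$, $\tau=\ln q^2$ and
$\rho=\ln r$. Write the angular mean of $r/(Q^2+r)$ as
$r^2/[(k^2+r)(q^2+r)]$ plus a remainder. With the first piece, of total weight
$\rho^2$, the variables $\sigma$ and $\tau$ are independent. Each is uniform
on $[0,\rho]$, smeared by a fixed distribution of zero mean. The remainder
falls exponentially away from $\sigma=\tau=\rho$. Its weight is $\pi^2/3-1$,
because $rI[1]\to\rho^2+\pi^2/3-1$ \cite{bm}. Up to $O(1/\rho)$, the
covariance in (\ref{Phi}) is therefore $(\pi^2/3-1)(\rho/2)^2/\rho^2$, and
$\av{\min(\sigma,\tau)}=\rho/3$. Finally
$\ln(k^2q^2/Q^2)=\min(\sigma,\tau)-\ln\Delta$. Both $\ln\Delta$ and $\omega$
fall exponentially in $|\sigma-\tau|$, so their averages are $O(1/\rho)$.

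To derive (\ref{small}), let $\xi=|\sigma-\tau|$ and $\eta=(\sigma+\tau)/2$.
At $r=0$ their weight is $e^{-\xi/2}/[\cosh\eta+\cosh(\xi/2)]$. At fixed
$\xi$, the variable $\eta$ has zero mean and variance $(\pi^2+\xi^2/4)/3$,
while $\xi$ has density $\xi/[\zeta(2)(e^\xi-1)]$. The covariance is thus
$\pi^2/3-\av{\xi^2}/6=4\pi^2/15$. The Fourier series of $\ln\Delta$ gives
$-1-u^{-1}(1-u)\ln(1-u)$ for its mean with weight $\sin^2\theta/\Delta$. Hence
$\av{\ln\Delta}=\zeta(3)/\zeta(2)-1$, and
$\av{\ln Q^2}=\av\xi/2+\av{\ln\Delta}=2\zeta(3)/\zeta(2)-1$.

We have not evaluated $\av\omega$, or $\Phi$ at intermediate $r$, numerically.
They are given exactly by (\ref{Phi}) and (\ref{red}).
\end{enumerate}

Let us now express (\ref{main}) through low-energy quantities. If
$U^TM^{(2)}U$ is diagonal, with $U$ the lepton mixing matrix, then
$n_a=U_{aj}$, where $j=1$ for the normal ordering and $j=3$ for the inverted
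one. Also $M^{(2)}_{ab}=\sum_{i\ne j}U^*_{ai}U^*_{bi}m_{\nu_i}$. The couplings
$f$, $h$ and $\mu$ have disappeared. The oscillation parameters, one Majorana
phase and the two singlet masses determine $m_0$.

All terms other than $a=b=\tau$ carry at least a factor $m_\mu^2/m_\tau^2$.
Unless $M^{(2)}_{\tau\tau}$ is accidentally small, the values
$m_\tau=1.777$ GeV and $M_W=80.37$ GeV give
\be
m_0\simeq4.35\times10^{-13}\,\big|U_{\tau j}^2M^{(2)}_{\tau\tau}\big|\;
\Big|\,31.3+\ln\frac{m_h^2}{M_W^2}-\Phi(r)\Big| .
\label{num}
\ee
At fixed $r$ the last factor can vanish for at most one value of $m_h$, so
four loops is the exact order at which the mass appears. For $m_k\gg m_h$,
Eq.~(\ref{large}) turns this factor into
$30.8+\ln(m_h^{4/3}m_k^{2/3}/M_W^2)$.

For $m_h=1$ TeV the factor is $36.4-\Phi(r)$. Running from the same scale to
$M_Z$, as in Eq.~(8) of \cite{dis}, would give $4.8$ in its place. The largest
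term missed by the running is the logarithm of $M_W/m_\tau$ in $K^W$. With
$|U_{\tau1}^2M^{(2)}_{\tau\tau}|=4$ meV, a typical value for the normal
ordering, we get $m_0\simeq1.7\times10^{-15}\,|36.4-\Phi(r)|$ eV. This is far
below experimental reach, so fits of the model may safely keep $m_0=0$.

In summary, the Zee--Babu model has no neutrino mass term independent of the
charged lepton Yukawa couplings, and its lightest neutrino stays massless
through three loops. At four loops that neutrino acquires the finite mass
(\ref{main}), which we have obtained at leading power in the heavy masses and
for any ratio $m_k/m_h$. The calculation can be done analytically because the
two extra loops reduce to products of one-loop functions inside the original
Babu integral.

\end{document}
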